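\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{assBR}{Assumption BR}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Coexistence of genes in a population of dividing protocells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stochastic corrector model of Szathm\'ary and Demeter. Each cell contains copies of $d$ essential genes, which replicate with errors and at rates depending on the gene. A cell divides when it holds $2N$ molecules and shares them at random between its daughters. A daughter which lacks a gene dies. The number of genes that such a population can maintain is known as the second error threshold. For unequal rates, it has been studied by simulation and in models with two genes. We prove an explicit asymptotic formula for the growth factor of the population, uniform in the number of genes, in the error probabilities and in replication rates of bounded ratio. This determines the threshold. In particular, in large cells and without errors, two genes always coexist, and the coexistence of three genes is decided by the triangle inequality for their rates. No choice of the rates maintains more than $(1+o(1))\sqrt{2N\ln 2}$ genes.
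\end{abstract}

\section*{Introduction}

We consider a branching process for a population of protocells, each of which carries several unlinked genes. It is called the stochastic corrector model \cite{SD}, and it is one of the classical answers to Eigen's paradox \cite{Eigen}: copying errors bound the length of a replicating molecule, so an early genome may have consisted of many short molecules held together by a membrane. A similar mechanism operates whenever a cell needs several kinds of randomly segregating elements, such as incompatible plasmids.

Inside a cell, molecules replicate at rates which depend on the gene they carry, and a new copy may be defective. When the number of molecules reaches a fixed value, the cell divides and its content is shared at random. A daughter is viable only if it receives an intact copy of every gene. Three forces thus act against the population: the random assortment, the competition between fast and slow genes, and the copying errors. We ask for which numbers of genes, rates and error probabilities the population can nevertheless survive.

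This question goes back to the simulations of Niesert, Harnasch and Bresch \cite{NHB}. Grey, Hutson and Szathm\'ary \cite{GHS} formulated the model with two genes as a multitype branching process. Two competing genes have also been studied through diffusion and deterministic approximations \cite{FS,CRML}. For many genes, the analytical results concern equal replication rates. In closely related package models, Silvestre and Fontanari \cite{SF07,SF08} found that the cell size has to be of order $d^2$ and that the error probability has to stay below $1/d$ (see also \cite{FSS}). They argued in \cite{SF07} that large cells require exactly balanced rates, since otherwise the fastest gene excludes the other ones. Hubai and Kun \cite{HK} named the limit set by assortment and competition the \emph{second error threshold}. Their simulations show that about a hundred genes can be maintained, and that a limited inequality of the rates is tolerated. To our knowledge, no formula for this threshold was known for more than two genes with unequal rates.

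We obtain such a formula for the original discrete model, in the limit of large cells, and go beyond these works in three ways. First, the rates are arbitrary as long as their ratios are bounded. Second, the number of genes may depend on the cell size in any way, so that one statement covers a few genes in strong competition, many genes in weak competition, and all intermediate cases. Third, each gene has its own error probability, and the formula shows how the two error thresholds combine. One consequence is that an exact balance of the rates is not needed in this model, however large the cells are.

The process belongs to the family of branching within branching models, initiated by Kimmel \cite{Kimmel} and analysed by Bansaye \cite{Ban}. A Many-to-One formula reduces their first moment to the study of one cell line (see \cite{BDMT}). Along this line, the content of the cell is usually a branching process in a random environment. Here this fails, because the division times are determined by the content itself, which makes the genes interact.

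Our strategy is to recover an environment. We show that, along the cell line, the mean replication rate oscillates very little, outside an event of negligible probability. Its path can then be frozen at a negligible cost. For a frozen path we use an exponential test function whose parameter solves a backward equation, as in \cite{BPS}, and which gives a one-sided inequality when the branching property is missing, as in \cite{MS}. A convexity argument, in the spirit of the comparison of Floquet and Perron eigenvalues in \cite{CGP}, shows that a constant path is the most favourable one. For the converse bound we mark one molecule of each gene (compare \cite{Can,HR}) and apply a variational inequality to an explicit trial law.

Section \ref{sec_def} describes the model. The main result is stated in Section \ref{sec_mean}, and Section \ref{sec_max} draws its consequences for the number of genes. The auxiliary process is constructed in Section \ref{sec_mto}, and Section \ref{sec_proofs} contains the proofs.

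We write $\N=\{0,1,\dots\}$. For vectors indexed by $\{1,\dots,d\}$ we set $|x|=\sum_i x_i$ and $a\cdot x=\sum_i a_ix_i$, and $x\le y$ is meant coordinatewise.

\section{Definition of the population process}\label{sec_def}

\subsection{Gene dynamics in a cell}
Fix integers $N$ and $d$ with $2\le d\le 2N$. The molecules are divided into $d$ classes. Class $i$ consists of the copies of gene $i$, which are either intact or defective. The content of a cell is a pair $(f,x)$, where $x_i$ is the size of class $i$ and $f_i\le x_i$ is the number of intact molecules in it.

Every molecule of class $i$ is copied at rate $a_i$, so the next molecule produced belongs to class $i$ with probability $a_ix_i/(a\cdot x)$. The copy of an intact molecule of class $i$ is defective with probability $u_i$. The copy of a defective molecule is defective. As in \cite{SF07,SF08}, an error thus destroys the function of a molecule but does not change its replication rate.

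We count time in generations. Nothing changes if all the rates in a cell are multiplied by a common positive factor, even if this factor depends on the content of the cell, as a metabolic activity does. The following assumption (for Bounded Ratios) is in force throughout, with a fixed $\kappa\geq 1$.

\begin{assBR}
For every $i$, we have $a_i\in[1,\kappa]$ and $u_i\in[0,1)$.
\end{assBR}

\subsection{Cell division}
A cell divides as soon as $|x|=2N$. Each molecule then goes to one of the two daughters, with probability $1/2$ for each and independently of the other molecules.

\subsection{Cell death}
A cell is \emph{viable} if $f_i\ge1$ for all $i$. A daughter which is not viable dies. There is no other cause of death and no bound on the population size. Additional deaths could only reduce the set of parameters for which the population survives.

\subsection{Growth factor}
We take as the type of a viable cell its content at division. It belongs to the finite set
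$$\mathcal S=\{(f,y):\ |y|=2N,\ 1\le f_i\le y_i\text{ for all }i,\ f_i=y_i\text{ if }u_i=0\}.$$
The viable cells form a multitype Galton--Watson process. A daughter may receive exactly one intact copy of each gene and nothing else, and may then grow into any type, so all entries of the mean matrix are positive. Moreover, a cell may have no viable daughter. Let $\rho_N$ be the Perron root of the mean matrix. By \cite[Chapter V]{AN}, the mean number of viable cells in generation $n$ is of order $\rho_N^n$, and the population survives with positive probability if and only if $\rho_N>1$. In this case we say that it \emph{persists}.

\section{Mean number of viable cells}\label{sec_mean}

Let $a_-=\min_ia_i$ and $a_+=\max_ia_i$. For $t\in\mathcal T:=[\ln2/a_+,\ln2/a_-]$ and $\eta\ge0$, we set
$$b_i(t)=a_it-\ln 2,\qquad e_i(t,\eta)=\Big(1-\frac{u_i}{2}\Big)\sqrt{b_i(t)^2+\eta^2}+\frac{u_i}{2}\,(a_it+\ln2),$$
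and we define the \emph{load} of the genome by
\begin{equation}\label{def_E}
\cE_N=\min_{t\in\mathcal T}\ \max_{\eta\ge0}\ \Big\{\sum_{i=1}^de_i(t,\eta)-\frac{N\eta^2}{2}\Big\}.
\end{equation}

\begin{thm}\label{thm_main}
For every $\kappa\ge1$,
$$\lim_{N\to\infty}\ \sup\ \big|\rho_N-2e^{-\cE_N}\big|=0,$$
where the supremum is taken over $2\le d\le 2N$, $a\in[1,\kappa]^d$ and $u\in[0,1)^d$. In particular, for every $\zeta>0$ and $N\geq N_0(\kappa,\zeta)$,
\begin{itemize}
\item[i)] if $\cE_N\le\ln2-\zeta$, the population persists;
\item[ii)] if $\cE_N\ge\ln2+\zeta$, the population dies out almost surely.
\end{itemize}
\end{thm}

Let us explain how the formula can be read. The variable $t$ stands for the time between two divisions along a surviving cell line. During this time a molecule of class $i$ leaves on average $e^{b_i(t)}$ copies in a given daughter. If $b_i(t)<0$, the line has to avoid the loss of a slow gene. If $b_i(t)>0$, it has to avoid the invasion of a fast one. Without errors, both events have a cost $|b_i(t)|$ per generation. The variable $\eta$ is a Lagrange multiplier for the constraint on the cell size, and it accounts for the random assortment. The factor $2$ counts the daughters.

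The load can be compared with simpler quantities. We introduce
\begin{equation}\label{def_Delta}
U=\sum_{i=1}^du_i,\qquad \Delta=\min_{1\le j\le d}\ \sum_{i=1}^d\Big(\Big|\frac{a_i}{a_j}-1\Big|+u_i\min\Big(\frac{a_i}{a_j},1\Big)\Big).
\end{equation}

\begin{prop}\label{prop_bounds}
We have
$$\max\Big\{\Delta\ln2,\ \ U\ln2+\frac{(d-U)^2}{2N},\ \ \frac{d^2}{8N}\Big\}\le\cE_N\le\Delta\ln2+\frac{d^2}{2N}.$$
\end{prop}

\begin{rem}
Theorem \ref{thm_main} does not decide the case $\cE_N\to\ln2$. It does not cover mutants which replicate at a rate of their own, nor populations with a fixed number of cells, such as those simulated in \cite{HK}.
\end{rem}

\section{Maximal number of genes}\label{sec_max}

In this section $d$, $a$ and $u$ may depend on $N$, and limits are taken as $N\to\infty$.

\subsection{Best choice of the rates}

\begin{cor}\label{cor_best}
Let $\ell_N=U+d^2/(2N\ln2)$.
\begin{itemize}
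\item[i)] If $\liminf\ell_N>1$, the population dies out almost surely for large $N$, whatever the rates.
\item[ii)] If $\limsup\ell_N<1$ and the rates are equal, the population persists for large $N$.
\end{itemize}
\end{cor}

The largest number of genes that can be maintained is therefore equivalent to $\sqrt{2N\ln2}$. Point ii) agrees with the scalings found in \cite{SF07,SF08} for equal rates. Point i) shows that unequal rates cannot improve on them. In particular, spreading the genome over many genes never allows a total error probability $U$ exceeding $1$ by a fixed amount.

\subsection{Few genes in large cells}

\begin{cor}\label{cor_few}
If $d=o(\sqrt N)$, then $\rho_N-2^{1-\Delta}\to0$. In particular, let $d$ and $a_1\le\dots\le a_d$ be fixed, let $u=0$, and let $N$ be large.
\begin{itemize}
\item[i)] If $d=2$, then $\rho_N\to2^{a_1/a_2}$ and the population persists.
\item[ii)] If $d=3$, the population persists if $a_3<a_1+a_2$, and dies out almost surely if $a_3>a_1+a_2$.
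\end{itemize}
\end{cor}

Without errors, the minimum in \eqref{def_Delta} is reached when $a_j$ is a median of the rates, each rate $a_i$ having weight $a_i$. The fate of the population thus depends on the total deviation of the rates from this median, and not only on the advantage of the fastest gene. For instance, if many rates are evenly spaced in $[1,1+\sigma]$ with $N^{-1/2}\ll\sigma\ll1$, then $\Delta\sim d\sigma/4$, and the maximal number of genes is equivalent to $4/\sigma$.

\subsection{Many genes with close rates}
Assortment and competition have comparable effects when the rates differ by amounts of order $N^{-1/2}$. Their contributions are then not additive.

\begin{cor}\label{cor_many}
Assume that $d/\sqrt N\to\alpha\in(0,\infty)$, that $U\to U_\infty<\infty$, and that $a_i=1+\sigma_i/\sqrt N$, where the $\sigma_i$ lie in a fixed interval $[0,\bar\sigma]$ and their empirical law converges to $\nu$. Then $\rho_N\to2e^{-\cE_\infty}$, where
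$$\cE_\infty=U_\infty\ln2+\min_{\gamma\in[0,\bar\sigma]}\ \max_{\theta\ge0}\Big\{\alpha\int\sqrt{(\ln2)^2(\sigma-\gamma)^2+\theta^2}\ \nu(d\sigma)-\frac{\theta^2}{2}\Big\}.$$
\end{cor}

As an example, take $U_\infty=0$, and let $\nu$ have two atoms of mass $1/2$ at distance $2b/\ln2$. By symmetry and convexity the best $\gamma$ is their midpoint. We find $\cE_\infty=(\alpha^2+b^2)/2$ if $\alpha\ge b$, and $\cE_\infty=\alpha b$ if $\alpha\le b$. The critical value of $d/\sqrt N$ is thus $\sqrt{2\ln2-b^2}$ when $b^2\le\ln2$, and $(\ln2)/b$ otherwise.

\section{Many-to-One formula}\label{sec_mto}

\subsection{The auxiliary process}
We follow a cell line by choosing one of the two daughters at random at each division, and we kill the line when it is no longer viable. The successive types form a Markov chain on $\mathcal S$ with a sub-Markovian kernel $K$. The two daughters have the same law, so the mean matrix of the population is $2K$. Hence, for $\phi:\mathcal S\to\mathbb R$ and an ancestor of type $\xi$,
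$$\E_\xi\Big[\sum_{\text{viable cells of generation }n}\phi(\text{type})\Big]=2^nK^n\phi(\xi).$$
If $\lambda_N$ denotes the Perron root of $K$, we get
\begin{equation}\label{eq_mto}
\rho_N=2\lambda_N,\qquad\lambda_N^n\le\max_{\xi\in\mathcal S}K^n\mathbf 1(\xi)\quad(n\geq 1).
\end{equation}

\subsection{Marking one molecule of each gene}
Let $\mathcal X=\{x\in\{1,2,\dots\}^d:|x|\le2N\}$ and $\mathcal Y=\{y\in\mathcal X:|y|=2N\}$. For $x\in\mathcal X$ and $y\in\mathcal Y$ with $x\le y$, we set
\begin{gather*}
B(y,x)=\prod_{i=1}^d\binom{y_i-1}{x_i-1}2^{-y_i},\qquad G(x,y)=(a\cdot y)\int_0^\infty G_s(x,y)\,ds,\\
G_s(x,y)=\prod_{i=1}^d\frac{\Gamma(y_i+1-u_i)}{\Gamma(x_i+1-u_i)\,(y_i-x_i)!}\,e^{-a_isx_i}(1-e^{-a_is})^{y_i-x_i}.
\end{gather*}
The other entries of $B$ and $G$ are zero.

\begin{lemma}\label{lem_mark}
The Perron root of $BG$ is $\lambda_N$. Moreover, if $\mu$ is a probability measure on $\mathcal X\times\mathcal Y$, with conditional laws $\mu(x|y)$ and $\mu(y|x)$, then
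\begin{equation}\label{eq_var}
\sqrt{\lambda_N}\ \ge\ \E_\mu\Bigg[\sqrt{\frac{B(y,x)\,G(x,y)}{\mu(x|y)\,\mu(y|x)}}\ \Bigg].
\end{equation}
\end{lemma}

\begin{proof}
The product $\prod_if_i$ is the number of ways of marking one intact molecule of each gene. It vanishes on cells which are not viable. A daughter of a cell of type $(f,y)$ has class sizes $x$ and contains a given set of marked molecules with probability $B(y,x)$.

During growth, the class sizes evolve as independent Yule processes. Started from $x$, they visit $y$ with a probability equal to $a\cdot y$ times the mean time spent in $y$, that is
$$(a\cdot y)\int_0^\infty\prod_i\binom{y_i-1}{x_i-1}e^{-a_isx_i}(1-e^{-a_is})^{y_i-x_i}ds.$$
Given the path of the class sizes, the numbers $f_i$ evolve independently, and a birth in class $i$ at size $n$ multiplies the mean of $f_i$ by $(n+1-u_i)/n$. Multiplying the last display by $\prod_i\prod_{n=x_i}^{y_i-1}(n+1-u_i)/n$ gives $G(x,y)$. Thus $K$ maps the function $\varphi(y)\prod_if_i$ to $(BG\varphi)(y)\prod_if_i$. The matrix $BG$ has positive entries. If $\varphi$ is its Perron vector, we obtain a positive eigenvector of $K$, which proves the first claim.

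Let $\psi=G\varphi$, so that $B\psi=\lambda_N\varphi$. Writing $\mu(x)$ and $\mu(y)$ for the marginals, the right-hand side of \eqref{eq_var} is at most
$$\sum_{x,y}\Big(\mu(y)\frac{B(y,x)\psi(x)}{\varphi(y)}\Big)^{1/2}\Big(\mu(x)\frac{G(x,y)\varphi(y)}{\psi(x)}\Big)^{1/2},$$
which is at most $\sqrt{\lambda_N}$ by the Cauchy--Schwarz inequality.
\end{proof}

Inequality \eqref{eq_var} is a form of Kingman's convexity property of the Perron root \cite{Kingman}.

\section{Proofs}\label{sec_proofs}

We fix $A\ge1$ and take $N$ large. Unless stated otherwise, the constants $C,C_1,\dots$ and the terms $O(\cdot)$ and $o(1)$ depend only on $\kappa$ and $A$. The value of $C$ may change from line to line.

For a nonempty set $I\subset\{1,\dots,d\}$, let $\cE_N^I$ be defined by \eqref{def_E} with the sum restricted to $I$ and with the same interval $\mathcal T$. Since $e_i(t,\eta)\ge\eta/2$, we have
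\begin{equation}\label{eq_EI}
\cE_N^I\ge|I|^2/(8N).
\end{equation}
Theorem \ref{thm_main} will follow from the next two propositions.

\begin{prop}\label{prop_up}
If $1\le|I|\le A\sqrt N$, then $\lambda_N\le e^{-\cE_N^I}+o(1)$.
\end{prop}

\begin{prop}\label{prop_low}
If $\cE_N\le A$, then $\lambda_N\ge(1-o(1))e^{-\cE_N}$.
\end{prop}

\subsection{Proof of Proposition \ref{prop_up}}

We set
$$L=\lfloor N^{3/4}\rfloor,\qquad w=N^{-5/8},\qquad\delta=N^{-1/10},$$
and we follow the auxiliary process for $L$ generations, from an arbitrary type. It can be generated one molecule at a time. Let $n_1,\dots,n_L$ be independent binomial variables with parameters $(2N,1/2)$. In generation $k$, we first remove uniformly chosen molecules until $n_k$ are left, and then let the molecules replicate until there are $2N$ of them. By Hoeffding's inequality,
\begin{equation}\label{eq_hoeff}
\P\big(\exists k\le L:\ |n_k-N|>\delta N\big)\le2Le^{-N^{4/5}}.
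\end{equation}

In the next two lemmas we condition on a sequence $(n_k)$ with $|n_k-N|\le\delta N$ for all $k$, and all estimates are uniform in this sequence. We let the dynamics continue after a loss of viability, which is irreversible. There are $J\le4NL$ elementary steps, numbered $j=0,\dots,J-1$. Each is a \emph{removal step} or a \emph{growth step}. Let $(F_j,X_j)$ be the content after $j$ steps and $(\mathcal F_j)$ its filtration. The size $s_j=|X_j|\in[N/2,2N]$ is deterministic. The mean and the variance of the replication rate in the cell are
$$\bar a_j=\frac{a\cdot X_j}{s_j},\qquad V_j=\frac1{s_j}\sum_i(a_i-\bar a_j)^2X_{j,i}.$$
For a deterministic sequence $c=(c_j)_{j<J}$ with values in $[a_-,a_+]$, we define the event
$$\Omega_c=\{|\bar a_j-c_j|\le2w\text{ for all }j<J\}.$$

\subsubsection*{Oscillations of the mean replication rate}

\begin{lemma}\label{lem_osc}
There is a set $\mathcal C$ of at most $\exp(CN^{5/8}\ln N)$ such sequences for which $\P(\bigcup_{c\in\mathcal C}\Omega_c)\ge1-2e^{-N}$.
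\end{lemma}

\begin{proof}
Let $\bar a_j+Y_j$ be the rate of the molecule which is added or removed at step $j$. We drop the index $j$, write $\nabla$ for the increment during this step, and take expectations given $\mathcal F_j$. With the upper signs for a growth step and the lower signs for a removal step,
$$\nabla\bar a=\pm\frac{Y}{s\pm1},\qquad\nabla V=\mp\frac{V}{s\pm1}\pm\frac{sY^2}{(s\pm1)^2}.$$
In a growth step, $\E Y=V/\bar a$ and $\E Y^2\le\kappa V$. In a removal step, $\E Y=0$ and $\E Y^2=V$, so that $\E\nabla V=-V/(s-1)^2$.

We first bound the accumulated variance. Let $\gamma=1/(20\kappa)$ and
$$W_j=\bar a_j+\gamma\,\frac{2N-s_j}{N}\,V_j.$$
In a growth step we have $\E\nabla W\ge(\frac1{2\kappa}-5\gamma)V/N=5\gamma V/N$. In a removal step we have $\E\nabla W\ge\gamma V/N-2\gamma V/(s-1)^2\geq\gamma V/(2N)$. In both cases $|\nabla W|\le C/N$ and $\E(\nabla W)^2\le CV/N^2$. Hence, for a small enough constant $\sigma>0$,
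$$\E e^{-\sigma N\nabla W}\le1-\sigma\gamma V/2+C\sigma^2V\le e^{-\sigma\gamma V/4}.$$
The process $\exp(-\sigma NW_j+\frac{\sigma\gamma}{4}\sum_{l<j}V_l)$ is therefore a supermartingale. As $0\le W_j\le C$, Markov's inequality provides $C_1$ such that
\begin{equation}\label{eq_sumV}
\P\Big(\sum_{j<J}V_j>C_1N\Big)\le e^{-N}.
\end{equation}

Now let $\tau_0=0$, and let $\tau_{m+1}$ be the first $j\in(\tau_m,J]$ with $|\bar a_j-\bar a_{\tau_m}|\ge w$, or $\infty$ if there is none. Fix an integer $m_0$ and signs $\varsigma_0,\dots,\varsigma_{m_0-1}$. Set $H_j=\varsigma_m$ if $\tau_m\le j<\tau_{m+1}$ with $m<m_0$, and $H_j=0$ otherwise. The above moment estimates give $\E e^{\pm N\nabla\bar a}\le e^{CV}$, so that
$$\E\exp\Big(N\sum_{j<J}H_j(\bar a_{j+1}-\bar a_j)-C\sum_{j<J}V_j\Big)\le1.$$
If $\tau_{m_0}\le J$, the first sum is at least $m_0w$ for some choice of the signs. Consequently
$$\P\Big(\tau_{m_0}\le J,\ \sum_{j<J}V_j\le C_1N\Big)\le2^{m_0}e^{-Nwm_0+CC_1N},$$
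which is at most $e^{-N}$ for $m_0=\lceil C_2/w\rceil$ and $C_2$ large.

Let $\mathcal C$ be the set of sequences with values in the grid $(a_-+w\N)\cap[a_-,a_+]$ which change value at most $m_0$ times. Its cardinality satisfies the stated bound. If $\tau_{m_0}>J$, rounding $\bar a_{\tau_m}$ to the grid on each interval $[\tau_m,\tau_{m+1})$ gives a sequence $c\in\mathcal C$ for which $\Omega_c$ holds. We conclude with \eqref{eq_sumV}.
\end{proof}

\subsubsection*{Survival along a frozen path}

\begin{lemma}\label{lem_frozen}
If $1\le|I|\le A\sqrt N$, then, uniformly in $c$,
$$\P\big(\Omega_c,\ F_{J,i}\ge1\text{ for all }i\in I\big)\le\exp\big(-L\big[(1-C\delta)\cE_N^I-o(1)\big]\big).$$
\end{lemma}

\begin{proof}
Let $\theta_k=n_k/(2N)$, which lies in $[2/5,3/5]$, and let
$$T_k=\sum_{j}\frac1{c_j}\ln\frac{s_j+1}{s_j},$$
where the sum runs over the growth steps of generation $k$. We set
$$T=\frac1L\sum_{k=1}^LT_k,\qquad\Lambda=\frac1L\sum_{k=1}^L\ln\frac1{\theta_k},\qquad t=\frac{T\ln2}{\Lambda}.$$
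Then $\Lambda=\ln2+O(\delta)$. Moreover $t\in\mathcal T$, because $T/\Lambda$ is an average of the numbers $1/c_j$. Any maximiser of $\eta\mapsto\sum_{i\in I}e_i(t,\eta)-N\eta^2/2$ is at most $|I|/N$. Replacing it by $1/N$ if it is smaller than this value, we obtain $\eta\in[1/N,A/\sqrt N]$ such that
\begin{equation}\label{eq_eta}
\sum_{i\in I}e_i(t,\eta)-\frac{N\eta^2}2\ge\cE_N^I-\frac1{2N}.
\end{equation}
We put $\eps=\eta^2/4$. All these quantities are deterministic.

\emph{Step 1: the test function.} For $z\in(0,1)^d$, let
$$\Phi(f,x;z)=\prod_{i\in I}f_i\prod_{i=1}^dz_i^{x_i}.$$
For $z\in(0,1)$ we write $v(z)=(1-z)/z$. We define the parameters $z_i(j)$ backwards in time, starting from $z_i(J)=1/(1+\eps)$. Given $z=z_i(j+1)$, we define $z^\circ=z_i^\circ(j)$ and a multiplier $m_i(j)$ by
\begin{align*}
v(z^\circ)&=v(z)\Big(\frac{s_j+1}{s_j}\Big)^{a_i/c_j},&m_i(j)&=\Big(\frac{1-z^\circ}{1-z}\Big)^{1-u_i}&&\text{for a growth step},\\
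1-z^\circ&=(1-z)\frac{s_j-1}{s_j},&m_i(j)&=\frac{v(z^\circ)}{v(z)}&&\text{for a removal step}.
\end{align*}
We then set $z_i(j)=z^\circ/(1+\eps)$ if $j$ is the first step of a generation, and $z_i(j)=z^\circ$ otherwise.

Read backwards, the removal phase of generation $k$ multiplies $1-z$ by $\theta_k\le3/5$. Hence at the division times we have
\begin{equation}\label{eq_zbounds}
1/3\le z_i(j)\le1/(1+\eps).
\end{equation}
The growth phase multiplies $v$ by at most $(5/2)^\kappa$, so $z_i(j)\ge1/C$ for all $i$ and $j$.

\emph{Step 2: one elementary step.} We claim that, on $\{|\bar a_j-c_j|\le2w\}$,
\begin{equation}\label{eq_step}
\E\big[\Phi(F_{j+1},X_{j+1};z(j+1))\,\big|\,\mathcal F_j\big]\le e^{Cw^2}\,\Phi(F_j,X_j;z^\circ(j))\prod_{i\in I}m_i(j).
\end{equation}
Write $(f,x)=(F_j,X_j)$, $s=s_j$, $z=z(j+1)$, $\beta_i=a_i/c_j$ and $\chi_i=\mathbf 1_{\{i\in I\}}$. We may assume that $\Phi(f,x;z)>0$, since otherwise both sides vanish. Given that a molecule is added to class $i\in I$, the mean of $f_i$ is multiplied by $1+(1-u_i)/x_i$. Given that one is removed from it, this mean is multiplied by $1-1/x_i$. The left-hand side of \eqref{eq_step} is thus equal to $(1+\omega Z)\Phi(f,x;z)$, where
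\begin{align*}
Z&=\frac1s\sum_i\beta_i\big(\chi_i(1-u_i)z_i-x_i(1-z_i)\big),&\omega&=c_j/\bar a_j&&\text{for a growth step},\\
Z&=\frac1s\sum_i\frac{x_i(1-z_i)-\chi_i}{z_i},&\omega&=1&&\text{for a removal step}.
\end{align*}
In both cases $|Z|\le C$, $|\omega-1|\le2w$, and $s^{-1}\sum_ix_i(1-z_i)\le C(|Z|+|I|/N)$.

On the other hand, the definitions of Step 1 give, for a growth step,
$$\ln\frac{z_i^\circ}{z_i}=-\frac{\beta_i(1-z_i)}{s}\big(1+O(N^{-1})\big),\qquad\ln m_i(j)=\frac{(1-u_i)\beta_iz_i}{s}+O(N^{-2}),$$
and for a removal step,
$$\ln\frac{z_i^\circ}{z_i}=\frac{1-z_i}{sz_i}\big(1+O(N^{-1})\big),\qquad\ln m_i(j)=-\frac1{sz_i}+O(N^{-2}).$$
Therefore
$$\ln\frac{\Phi(f,x;z^\circ)}{\Phi(f,x;z)}+\sum_{i\in I}\ln m_i(j)=Z+O\Big(\frac{|Z|}N+\frac{|I|}{N^2}\Big).$$
As $\omega Z$ is bounded, $\ln(1+\omega Z)\le\omega Z-Z^2/C$. The logarithm of the ratio between the two sides of \eqref{eq_step}, without the factor $e^{Cw^2}$, is thus at most
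$$C\Big(w+\frac1N\Big)|Z|-\frac{Z^2}{C}+C\frac{|I|}{N^2}=O(w^2).$$
This proves the claim.

At the first step of a generation, $\Phi(F_j,X_j;z^\circ(j))=(1+\eps)^{2N}\Phi(F_j,X_j;z(j))$. Initially $\Phi\le(2N)^{|I|}$. At time $J$, on the event of the lemma, $\Phi\ge(1+\eps)^{-2N}$. Iterating \eqref{eq_step}, we see that the probability to be bounded is at most
\begin{equation}\label{eq_iter}
(2N)^{|I|}(1+\eps)^{2N(L+1)}e^{CJw^2}\prod_{i\in I}\prod_{j<J}m_i(j)\le\exp\Big(L\Big[\frac{N\eta^2}2+o(1)\Big]\Big)\prod_{i\in I}\prod_{j<J}m_i(j).
\end{equation}

\emph{Step 3: the product of the multipliers.} We fix $i\in I$ and omit it from the notation. Let $z_k$ be the parameter at the end of generation $k$, for $0\le k\le L$. Let $\tilde z_k$ be its value at the end of the removal phase of generation $k$, and let $z'_k=(1+\eps)z_{k-1}$. Then
$$v(\tilde z_k)=v(z_k)e^{aT_k},\qquad1-z_k'=\theta_k(1-\tilde z_k).$$
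We define positive numbers $P_k$ and $R_k$ by
$$e^{P_k}=\frac{z'_k}{\tilde z_k},\qquad e^{R_k}=\frac{1-z_{k-1}}{1-z'_k}.$$
The product of the multipliers over generation $k$ is
$$\Big(\frac{1-\tilde z_k}{1-z_k}\Big)^{1-u}\frac{v(z'_k)}{v(\tilde z_k)}=\theta_k^{u}\,e^{-P_k-(1-u)R_k}\Big(\frac{1-z_{k-1}}{1-z_k}\Big)^{1-u},$$
and we also have
$$\frac{v(z_{k-1})}{v(z_k)}=(1+\eps)\,\theta_k\,e^{aT_k-P_k+R_k}.$$
Let $P$ and $R$ be the averages of $P_k$ and $R_k$ over $1\le k\le L$. By \eqref{eq_zbounds} and $\eps\ge1/(4N^2)$, the telescoping factors are polynomial in $N$. Hence
\begin{equation}\label{eq_avg}
\begin{aligned}
-\frac1L\sum_{j<J}\ln m(j)&=u\Lambda+\Big(1-\frac u2\Big)(P+R)+\frac u2(P-R)+O\Big(\frac{\ln N}L\Big),\\
P-R&=aT-\Lambda+O\Big(\eps+\frac{\ln N}L\Big).
\end{aligned}
\end{equation}

It remains to bound $P+R$ from below. A direct computation gives
$$1-e^{-P_k}=\frac{1-\theta_k}{\theta_k}\,v(z'_k),\qquad e^{R_k}-1=\frac{\eps}{(1+\eps)\,v(z'_k)}.$$
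Thus $P_k\ge\eps'/(e^{R_k}-1)$ with $\eps'=(1-C\delta)\eps$. The function $r\mapsto1/(e^r-1)$ is convex and is at least $1/r-1/2$. By Jensen's inequality, $(P+\eps'/2)R\ge\eps'$, so that
$$P+R\ge\sqrt{(P-R)^2+4\eps'}-\eps'.$$
We insert this in \eqref{eq_avg}, and we use that $a_iT\pm\Lambda=(\Lambda/\ln2)(a_it\pm\ln2)$. This yields
$$-\frac1L\sum_{j<J}\ln m_i(j)\ge(1-C\delta)\,e_i(t,\eta)-C\Big(\eps+\frac{\ln N}L\Big).$$
The sum over $i\in I$ of the last term is $o(1)$. Since $N\eta^2\le A^2$, the lemma follows from \eqref{eq_iter} and \eqref{eq_eta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_up}]
We have $\ln|\mathcal C|=o(L)$. Combining \eqref{eq_mto}, \eqref{eq_hoeff} and the two lemmas, we obtain
$$\lambda_N^L\le2Le^{-N^{4/5}}+2e^{-N}+\exp\big(-L\big[(1-C\delta)\cE_N^I-o(1)\big]\big).$$
The $L$-th roots of the first two terms tend to $0$. Moreover $e^{-(1-C\delta)x}-e^{-x}\to0$ uniformly in $x\ge0$. The result follows.
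\end{proof}

\subsection{Proof of Proposition \ref{prop_low}}

We assume that $\cE_N\le A$, so that $d\le\sqrt{8AN}$ by \eqref{eq_EI}. We will apply \eqref{eq_var} to a product law conditioned on $|y|=2N$. We write $h_i=2-u_i\in(1,2]$.

\subsubsection*{Choice of the parameters}
For $t\in\mathcal T$ and $\eps\in[0,1]$, let $b_i'=b_i(t)+\ln(1+\eps)$. We define $r_i\ge|b_i'|$ by
$$2\cosh(r_i/2)=2\cosh(b'_i/2)+\frac{\eps}{1+\eps}\,e^{b'_i/2},$$
and we set $P_i=(r_i+b_i')/2$ and $R_i=(r_i-b_i')/2$. These numbers are nonnegative, bounded and continuous in $(t,\eps)$. The equation for $r_i$ reads $4\sinh(P_i/2)\sinh(R_i/2)=\frac{\eps}{1+\eps}e^{b'_i/2}$, or equivalently
\begin{equation}\label{eq_PR}
(1-e^{-P_i})(e^{R_i}-1)=\frac\eps{1+\eps}.
\end{equation}
In particular, $r_i^2=b_i'^2+4P_iR_i\le b_i'^2+4\eps e^{b'_i/2}\le b_i'^2+4\eps+C\eps|b'_i|$. It follows that
\begin{equation}\label{eq_r}
\sqrt\eps+|b_i(t)|\le Cr_i,\qquad r_i\le\sqrt{b_i(t)^2+4\eps}+C\eps.
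\end{equation}

From now on $\eps\le C_3/N$, where $C_3$ is chosen below. Since $b_i(t)\ge(\kappa^{-1}-1)\ln2$, we have $R_i\le\ln2-1/C$ for large $N$. We may thus define positive numbers
$$q_i=1-\frac{e^{R_i}}2,\qquad p_i=\frac{q_i}{2e^{P_i}-1},$$
and they satisfy
\begin{equation}\label{eq_pq}
\frac1C\le q_i\le\frac12,\qquad\frac{p_i}{p_i+q_i}=\frac{e^{-P_i}}2,\qquad1-p_i-q_i=\frac{e^{R_i}(1-e^{-r_i})}{2-e^{-P_i}}\in\Big[\frac{r_i}C,Cr_i\Big].
\end{equation}
Let
$$\mathfrak m(t,\eps)=\sum_{i=1}^d\Big(1+h_i\,\frac{p_i+q_i}{1-p_i-q_i}\Big).$$
This is a continuous function with values in $(0,\infty]$, and it is infinite exactly when some $r_i$ vanishes. By \eqref{eq_r} and \eqref{eq_pq}, $\mathfrak m(t,\eps)\le Cd/\sqrt\eps$, with a constant which does not depend on $C_3$. We choose $C_3$ such that $\mathfrak m(t,C_3/N)<2N$ for all $t$.

\begin{lemma}\label{lem_param}
There exist $t\in\mathcal T$ and $\eps\in[0,C_3/N]$ such that $\mathfrak m(t,\eps)=2N$ and
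$$\cE':=\sum_{i=1}^d\big(u_i\ln2+P_i+(1-u_i)R_i\big)-2N\ln(1+\eps)\le\cE_N+o(1).$$
\end{lemma}

\begin{proof}
Let $t^*$ achieve the minimum in \eqref{def_E}. If $\mathfrak m(t^*,0)\ge2N$, we take $t=t^*$ and obtain $\eps$ from the intermediate value theorem.

Otherwise no $b_i(t^*)$ vanishes, so $t^*$ lies strictly between two consecutive points of the form $\ln2/a_i$. On this interval $t\mapsto\sum_ie_i(t,0)$ is affine, and $\mathfrak m(t,0)$ tends to infinity at both ends. Moving from $t^*$ in a direction in which the affine function does not increase, we find $t$ with $\mathfrak m(t,0)=2N$, and we take $\eps=0$.

In both cases $\sum_ie_i(t,2\sqrt\eps)-2N\eps\le\cE_N$. Finally, by \eqref{eq_r},
$$u_i\ln2+P_i+(1-u_i)R_i=\Big(1-\frac{u_i}2\Big)r_i+\frac{u_i}2(b_i'+2\ln2)\le e_i(t,2\sqrt\eps)+C\eps,$$
and $d\eps+N\eps^2=o(1)$.
\end{proof}

\subsubsection*{The trial law}
We fix $(t,\eps)$ as in Lemma \ref{lem_param}. Under $\mu_0$, let the pairs $(x_i,y_i)$ be independent, with
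$$\mu_0(x_i=1+k,\ y_i=1+k+l)=\frac{\Gamma(h_i+k+l)}{\Gamma(h_i)\,k!\,l!}\,(1-p_i-q_i)^{h_i}p_i^kq_i^l,\qquad k,l\in\N.$$
With the notation of Appendix \ref{app}, the variable $y_i-1$ has law $\mathrm{NB}(h_i,p_i+q_i)$, so that $\E_0|y|=2N$. Given $y_i$, the variable $x_i-1$ is binomial with parameters $(y_i-1,e^{-P_i}/2)$. Given $x_i$, the variable $y_i-x_i$ has law $\mathrm{NB}(h_i+x_i-1,q_i)$.

Writing $k_i=x_i-1$, $l_i=y_i-x_i$ and $\pi_i=e^{-a_it}$, we get
$$\frac{B(y,x)\,G_t(x,y)}{\mu_0(x|y)\,\mu_0(y|x)}=\prod_i\frac{\pi_i}{2(1-q_i)^{h_i}}\Big(\frac{\pi_i(p_i+q_i)}{2p_i(1-q_i)}\Big)^{k_i}\Big(\frac{(1-\pi_i)(p_i+q_i)}{2q_i^2}\Big)^{l_i}.$$
We have $\pi_i=(1+\eps)e^{R_i-P_i}/2$ and $1-q_i=e^{R_i}/2$. The first bracket is thus equal to $1+\eps$. The second one is equal to
$$\frac{2-(1+\eps)e^{R_i-P_i}}{(2-e^{R_i})(2-e^{-P_i})},$$
and by \eqref{eq_PR} this denominator is $\frac{2}{1+\eps}-e^{R_i-P_i}$. So the second bracket is also equal to $1+\eps$. The prefactor is $(1+\eps)2^{-u_i}e^{-P_i-(1-u_i)R_i}$. Hence the whole product is equal to $e^{-\cE'}$ whenever $|y|=2N$.

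Let $\mu$ be the law $\mu_0$ conditioned on $|y|=2N$, and let $g(x)=\mu_0(|y|=2N\mid x)$. Then $\mu(x|y)=\mu_0(x|y)$ and $\mu(y|x)=\mu_0(y|x)/g(x)$. Inequality \eqref{eq_var} becomes
\begin{equation}\label{eq_Psi}
\lambda_N\ge e^{-\cE'}\,\big(\E_\mu\sqrt\Psi\big)^2,\qquad\Psi=g(x)\,(a\cdot y)\int_0^\infty e^{\ell(s)-\ell(t)}ds,
\end{equation}
where $\ell(s)=\ln G_s(x,y)$. By Lemma \ref{lem_param}, it remains to prove that $\E_\mu\sqrt\Psi\ge1-o(1)$.

\subsubsection*{Concentration under the trial law}
We call \emph{small form} a variable
$$\cL=\gamma_0+\sum_i(\gamma_ix_i+\gamma'_iy_i),\qquad\text{with }|\gamma_0|\le Cd\text{ and }|\gamma_i|+|\gamma'_i|\le Cr_i.$$
By \eqref{eq_pq} and the generating function of the negative binomial law, $\E_0e^{r_iy_i/C}\le C$. As $x_i\le y_i$, a small form is, up to $\gamma_0$, a sum of $d=O(\sqrt N)$ independent and uniformly subexponential variables. Thus $\E_0\cL=O(\sqrt N)$, and Bernstein's inequality \cite[Theorem 2.8.1]{Ver} gives
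$$\mu_0\big(|\cL-\E_0\cL|>N^{3/8}\big)\le2e^{-N^{1/4}/C}.$$
By Lemma \ref{lem_nb} i), $\mu_0(|y|=2N)\ge1/(e(2N+1))$. Therefore
\begin{equation}\label{eq_conc}
\mu\big(|\cL-\E_0\cL|>N^{3/8}\big)\le CNe^{-N^{1/4}/C}.
\end{equation}

Let $\hat a=\ln2/t$. By \eqref{eq_r}, $a_i/\hat a=1+O(r_i)$. Also $P_i$ and $R_i$ are at most $r_i$, and
$$\ell'(s)=-a\cdot x+\sum_i\frac{(y_i-x_i)\,a_i}{e^{a_is}-1},\qquad-\ell''(s)=\sum_i\frac{(y_i-x_i)\,a_i^2e^{a_is}}{(e^{a_is}-1)^2}.$$
Consequently, the following variables are small forms:
\begin{align*}
\cL_1&=\E_0\big[|x|\ \big|\ y\big]-|y|/2,&\cL_2&=\E_0\big[|y|\ \big|\ x\big]-2|x|,\\
\cL_3&=\ell'(t)/\hat a-|y|+2|x|,&\cL_4&=\textstyle\sum_ir_iy_i.
\end{align*}
In particular, $\E_0|x|=N+\E_0\cL_1=N+O(\sqrt N)$. We set
$$D=2(\E_0|x|-|x|).$$
Under $\mu$ we have $\E_\mu[D|y]=-2(\cL_1-\E_0\cL_1)$ and $\Var_\mu(D|y)\le2N$. Since $|D|\le CN$, the bound \eqref{eq_conc} gives
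\begin{equation}\label{eq_D}
\E_\mu D=O(N^{3/8}),\qquad\E_\mu D^2\le3N.
\end{equation}

Fix $M\ge1$. Let $\cG$ be the event that $|D|\le M\sqrt N$ and that $|\cL_n-\E_0\cL_n|\le N^{3/8}$ for $n=2,3,4$. Then $\mu(\cG^c)\le3/M^2+o(1)$.

\subsubsection*{Estimate of $\Psi$}
In this paragraph we work on $\cG\cap\{|y|=2N\}$, and the terms $o(1)$ may depend on $M$. We have $|x|=N(1+o(1))$ and $\sum_ir_iy_i=o(N)$. Moreover, since $\E_0\cL_2=2N-2\E_0|x|$,
$$2N-\E_0\big[|y|\ \big|\ x\big]=D+O(N^{3/8}),\qquad\ell'(t)/\hat a=D+D_*+O(N^{3/8}),$$
where $D_*=2N-2\E_0|x|+\E_0\cL_3$ is deterministic and $|D_*|\le C\sqrt N$.

Under $\mu_0$ and given $x$, the variable $|y|-|x|$ is a sum of independent negative binomial variables. Its variance is
$$\sum_i(h_i+x_i-1)\frac{q_i}{(1-q_i)^2}=\sum_i(h_i+x_i-1)(2+O(r_i))=2N(1+o(1)).$$
Lemma \ref{lem_nb} ii) then gives
\begin{equation}\label{eq_g}
g(x)=\frac{1+o(1)}{\sqrt{4\pi N}}\,e^{-D^2/(4N)}.
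\end{equation}
In the same way, $a\cdot y=2N\hat a(1+o(1))$, and $-\ell''(s)=2N\hat a^2(1+o(1))$ uniformly for $|s-t|\le N^{-1/4}$. We restrict the integral in \eqref{eq_Psi} to this interval and apply Taylor's formula. As $|\ell'(t)|\le CM\sqrt N$, the resulting Gaussian integral yields
\begin{equation}\label{eq_lap}
(a\cdot y)\int_0^\infty e^{\ell(s)-\ell(t)}ds\ge(1-o(1))\sqrt{4\pi N}\ e^{(D+D_*)^2/(4N)}.
\end{equation}
From \eqref{eq_g} and \eqref{eq_lap} we deduce that $\sqrt\Psi\ge(1-o(1))e^{DD_*/(4N)}$ on $\cG$.

Finally, by $e^x\ge1+x$, the Cauchy--Schwarz inequality and \eqref{eq_D},
$$\E_\mu\big[e^{DD_*/(4N)}\mathbf 1_{\cG}\big]\ge\mu(\cG)-\frac{|D_*|}{4N}\Big(|\E_\mu D|+\sqrt{3N\mu(\cG^c)}\Big)\ge1-\frac CM-o(1),$$
where $C$ does not depend on $M$. Letting $N$ and then $M$ tend to infinity, we obtain $\E_\mu\sqrt\Psi\ge1-o(1)$. This completes the proof of Proposition \ref{prop_low}.\qed

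\subsection{Proofs of Section \ref{sec_mean}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $d\le A\sqrt N$, Proposition \ref{prop_up} with $I=\{1,\dots,d\}$ gives $\lambda_N\le e^{-\cE_N}+o(1)$. If $d>A\sqrt N$, we take a set $I$ with $\lfloor A\sqrt N\rfloor$ elements, and \eqref{eq_EI} gives $\lambda_N\le e^{-A^2/9}+o(1)$.

If $\cE_N\le A$, Proposition \ref{prop_low} gives $\lambda_N\ge e^{-\cE_N}-o(1)$. If $\cE_N>A$, then $\lambda_N\ge0\ge e^{-\cE_N}-e^{-A}$. Hence
$$\limsup_{N\to\infty}\ \sup\big|\lambda_N-e^{-\cE_N}\big|\le e^{-A}+e^{-A^2/9}.$$
We let $A$ tend to infinity and use \eqref{eq_mto}. Points i) and ii) follow from the criterion $\rho_N>1$ for persistence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_bounds}]
With $\beta_i=a_it/\ln2$, we have
$$e_i(t,0)=\big(|\beta_i-1|+u_i\min(\beta_i,1)\big)\ln2.$$
The function $t\mapsto\sum_ie_i(t,0)$ is affine between consecutive points of the form $\ln2/a_j$, and these points include the ends of $\mathcal T$. Its minimum is therefore $\Delta\ln2$. Since $e_i(t,0)\le e_i(t,\eta)\le e_i(t,0)+\eta$, we obtain the first lower bound and the upper bound.

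Next, $b_i(t)\ge-\sqrt{b_i(t)^2+\eta^2}$ implies $e_i(t,\eta)\ge(1-u_i)\eta+u_i\ln2$. Maximising over $\eta$ gives the second lower bound. The third one is \eqref{eq_EI}.
\end{proof}

\subsection{Proofs of Section \ref{sec_max}}

\begin{proof}[Proof of Corollary \ref{cor_best}]
We use Proposition \ref{prop_bounds}. If $U\ge2$, then $\cE_N\ge2\ln2$. If $U\le2$, then
$$\cE_N\ge U\ln2+\frac{d^2}{2N}-\frac{2d}N\ge(1-N^{-1/2})\,\ell_N\ln2-2N^{-1/2}.$$
With Theorem \ref{thm_main}, this proves i). For equal rates we have $\Delta=U$, so that $\cE_N\le\ell_N\ln2$, which proves ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_few}]
By Proposition \ref{prop_bounds}, $\cE_N-\Delta\ln2\to0$, and the first claim follows from Theorem \ref{thm_main}. Let $u=0$. For $d=2$ we have $\Delta=1-a_1/a_2$. For $d=3$, the sum in \eqref{def_Delta} is not smaller for $j=1$ than for $j=2$, so that
$$\Delta=\min\Big\{\frac{a_3-a_1}{a_2},\ 2-\frac{a_1+a_2}{a_3}\Big\}.$$
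Both terms are smaller than $1$ if $a_3<a_1+a_2$, and both are larger than $1$ if $a_3>a_1+a_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_many}]
In \eqref{def_E} we write $t=\ln2/(1+\gamma/\sqrt N)$ and $\eta=\theta/\sqrt N$. Then $\gamma$ ranges over $[\min_i\sigma_i,\max_i\sigma_i]$, and the maximum is reached for $\theta\le d/\sqrt N$. Uniformly for bounded $\gamma$ and $\theta$,
$$\sum_ie_i(t,\eta)=U\ln2+\frac1{\sqrt N}\sum_i\sqrt{(\ln2)^2(\sigma_i-\gamma)^2+\theta^2}+o(1).$$
Every term of the last sum increases when $\gamma$ moves away from $[\min_i\sigma_i,\max_i\sigma_i]$, so the minimum may be taken over $[0,\bar\sigma]$. The summands are uniformly Lipschitz in $(\gamma,\theta)$, so the convergence of the empirical law gives uniform convergence on compact sets. Hence $\cE_N\to\cE_\infty$, and Theorem \ref{thm_main} applies.
\end{proof}

\appendix

\section{Sums of negative binomial variables}\label{app}

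For $h>0$ and $q\in(0,1)$, we denote by $\mathrm{NB}(h,q)$ the law which gives mass $\frac{\Gamma(h+n)}{\Gamma(h)\,n!}(1-q)^hq^n$ to $n\in\N$. The two following estimates are classical, and we include their short proofs.

\begin{lemma}\label{lem_nb}
Let $Y$ be a finite sum of independent variables with laws $\mathrm{NB}(h_i,q_i)$, where $h_i\ge1$. Let $m$ and $\sigma^2$ be the mean and the variance of $Y$.
\begin{itemize}
\item[i)] If $m$ is an integer, then $\P(Y=m)\ge1/(e(m+1))$.
\item[ii)] Fix $q_->0$. Uniformly over $q_i\in[q_-,1/2]$, as $H=\sum_ih_i\to\infty$,
$$\sup_{n\in\N}\Big|\sqrt{2\pi\sigma^2}\,\P(Y=n)-e^{-(n-m)^2/(2\sigma^2)}\Big|\to0.$$
\end{itemize}
\end{lemma}

\begin{proof}
i) The law $\mathrm{NB}(h,q)$ is log-concave for $h\ge1$, and convolution preserves this property. We apply Jensen's inequality to the piecewise affine interpolation of $n\mapsto\ln\P(Y=n)$, which is concave. It shows that $-\ln\P(Y=m)$ is at most the entropy of $Y$. Among the laws on $\N$ with mean $m$, the geometric law has the largest entropy, and this entropy is at most $1+\ln(m+1)$.

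ii) Here the constants depend only on $q_-$. We have $H/C\le\sigma^2\le CH$. For $|\omega|\le\pi$, the characteristic function $\phi$ of $Y$ satisfies
$$|\phi(\omega)|=\prod_i\Big(1+\frac{2q_i(1-\cos\omega)}{(1-q_i)^2}\Big)^{-h_i/2}\le e^{-H\omega^2/C},$$
and $\phi(\omega)=\exp(\mathrm{i}m\omega-\sigma^2\omega^2/2+O(H|\omega|^3))$. The result follows from the Fourier inversion formula, the change of variable $\omega\mapsto\omega/\sigma$ and dominated convergence.
\end{proof}

\end{document}
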